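\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\renewcommand{\mod}{\operatorname{mod}\nolimits}
\newcommand{\add}{\operatorname{add}\nolimits}
\newcommand{\Sub}{\operatorname{Sub}\nolimits}
\newcommand{\Ext}{\operatorname{Ext}\nolimits}
\newcommand{\sHom}{\underline{\operatorname{Hom}}}
\newcommand{\sEnd}{\underline{\operatorname{End}}}
\newcommand{\C}{\mathcal C}
\newcommand{\la}{\Lambda}
\newcommand{\ul}{\underline}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\begin{document}
\title[Local minima in cluster tilting graphs]{Local minima in the cluster tilting graphs of preprojective algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Buan, Iyama, Reiten and Scott conjectured that the cluster tilting graph of the category $\C_w$ is connected for every element $w$ of a Coxeter group. A natural approach is to move a cluster tilting object $T$ towards a rigid module $M$ by exchanges which decrease $\dim\Ext^1(T,M)$. We do not settle the conjecture, but we show that this approach fails. In type $A_n$ with $n\ge5$ we find a reachable $M$ and a standard $T$, not containing $M$, such that every exchange increases the dimension. The contribution of the exchanged summand grows by a factor which can be taken arbitrarily close to $2$ as $n$ grows, and the number of strict local minima can be exponential in $n$. For suitable non-Dynkin graphs $M$ can be chosen indecomposable. This gives non-initial cluster variables on unipotent cells whose $F$-polynomials gain degree under every mutation of the initial seed.
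\end{abstract}

\maketitle

\section*{Introduction}
Let $\la$ be the completed preprojective algebra of a finite graph without loops, and let $w$ be an element of the Coxeter group of the graph. In \cite{birs} a stably 2-Calabi-Yau category $\C_w=\Sub\la/I_w$ was attached to $w$, together with a \emph{standard} cluster tilting object for each reduced expression. The standard objects lie in one component of the cluster tilting graph. A rigid module is \emph{reachable} if it lies in $\add T$ for some $T$ in this component. By \cite{gls2}, the reachable rigid modules correspond to the cluster monomials on the unipotent cell of $w$.

It is conjectured in \cite[2.5.3]{birs} that there are no other components. Connectedness is known for cluster categories of acyclic quivers \cite{bmrrt} and of hereditary categories \cite{fg}. For preprojective algebras of finite or tame representation type see \cite{yz}. The counterpart for monoidal categorifications was recently proved in the acyclic case \cite{s}.

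A familiar way to prove such a statement is by descent. On a triangulated surface one reaches a given arc by flips which remove crossings with it (see \cite{h}). In a root system one reaches a simple root from a positive real root by reflections which lower the height (see \cite{k}). In a 2-Calabi-Yau category the analog of both quantities is
\[ e_M(T)=\dim\Ext^1(M,T). \]
For a cluster tilting object $T$ it vanishes exactly when $M\in\add T$. The conjecture would follow if, for rigid $M$, a positive value of $e_M$ could always be lowered by exchanges, none of which raises it.

The purpose of this paper is to show that this is false, already in Dynkin type $A$. We call $T$ a \emph{strict local minimum} for $M$ if $e_M(T^\ast)>e_M(T)$ for each neighbor $T^\ast$ of $T$. In type $A_n$ with $n\geq5$ we construct a reachable $M$ with a standard strict local minimum $T$ such that $e_M(T)>0$ (Theorem \ref{main}). For large $n$, each exchange multiplies the contribution of the exchanged summand by at least $2-\varepsilon$. There can be exponentially many strict local minima (Corollary \ref{many}). After enlarging the graph, $M$ can be taken indecomposable (Theorem \ref{indec}).

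These results fall short of deciding the conjecture, in either direction. All the modules we construct are reachable. What we prove is that the conjecture cannot be obtained by monotone descent on $e_M$ through single exchanges.

The algebra behind our examples is the 3-preprojective algebra of type $A$ of Iyama-Oppermann \cite{io}. Its quiver is the $SU(3)$ graph of type $\mathcal A$, and we use the Perron-Frobenius vector of that graph, which consists of quantum dimensions. This vector and the Hilbert series of the associated algebras are treated by Evans-Pugh \cite{ep}. The computations in Sections \ref{cartan} and \ref{eigen} are therefore essentially known, and we include short direct proofs. Our contribution is their use for the cluster tilting graph, and the construction in Section \ref{nondynkin}.

In Section \ref{prelim} we collect the results we need on $\C_w$ and give two estimates for exchanges. Section \ref{typeA} deals with type $A$, and Section \ref{nondynkin} with indecomposable modules. In Section \ref{cluster} we translate the results to cluster algebras.

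We work over an algebraically closed field. References to \cite{birs} follow the version in which Sections 2.1--2.5 treat the categories $\C_w$.

\section{Exchange in the categories $\C_w$}\label{prelim}

\subsection{Standard cluster tilting objects}\label{known}
In this section we state the known results which will be used.

The category $\C_w$ is Frobenius and extension closed among $\la$-modules of finite length. Its stable category $\ul{\C}_w$ is Hom-finite and 2-Calabi-Yau, with shift $[1]=\Omega^{-1}$. The quivers of its cluster tilting objects have no loops or 2-cycles \cite[2.2.3, 2.5.1]{birs}. If $w$ is the longest element for a subgraph whose components are Dynkin, then $\C_w$ is the module category of the preprojective algebra of that subgraph \cite[2.3.5 and its proof]{birs}.

A reduced expression of $w$ gives a standard cluster tilting object $T$ with one indecomposable summand for each position in the word. The projective summands correspond to the last occurrences of the letters. Arrows in the quiver of $T$ point in the direction of morphisms.

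\begin{itemize}
\item[(K1)] \cite[2.4.1]{birs} There is an arrow from each occurrence of a letter to the preceding occurrence of the same letter. For a simple edge $i-j$, divide the subword in the letters $i,j$ into maximal constant blocks. There is an arrow from the end of each block to the end of the next one. When all edges are simple, these are all the arrows. The quiver of $T$ in $\ul{\C}_w$ is obtained by deleting the last occurrences.

\item[(K2)] \cite[Section 6]{birsm} The algebra $\sEnd(T)$ is the Jacobian algebra of this quiver with the following potential. Take each cycle which consists of two consecutive arrows $i\to j\to i$ belonging to one edge, followed by the path back through occurrences of $i$. The potential is the sum of these cycles, with coefficients $\pm1$.

\item[(K3)] \cite[Section 13]{gls2} In $\ul{\C}_w$ the objects $T$ and $T[1]$ are joined by a sequence of exchanges. In particular all modules in $\add\Omega^{-1}T$ are reachable.

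\item[(K4)] \cite[2.2.3, 2.5.1]{birs} Suppose that the expression of $w$ begins with an expression of $v$, and write $T=T_v\oplus A$, where $T_v$ is standard in $\C_v\subseteq\C_w$. If $T'$ is obtained from $T_v$ by exchanges in $\C_v$, then $T'\oplus A$ is obtained from $T$ by the same exchanges in $\C_w$.
\end{itemize}

\subsection{Two estimates}
In this section we bound the effect of an exchange on $e_M$ when $M$ is a sum of shifts of summands of $T$.

Let $T=\bigoplus_{x}T_x$ be a basic cluster tilting object in $\ul{\C}_w$. For integers $m(x)\ge0$ put
\[ R=\bigoplus_x T_x^{m(x)}\quad\text{and}\quad M=R[1]. \]
Then $M$ is rigid, and for any object $X$ we have
\begin{equation}\label{hom}
e_M(X)=\dim\Ext^1(M,X)=\dim\sHom(R,X).
\end{equation}
We denote by $T_y^\ast$ the exchange partner of $T_y$.

\begin{lemma}\label{estimates}
For each vertex $y$ the following hold, where the sums run over arrows.
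\begin{itemize}
\item[(a)] $e_M(T_y^\ast)\ \ge\ \sum_{x\to y}e_M(T_x)-e_M(T_y)+m(y)$.
\item[(b)] $e_M(T_y^\ast)\ \ge\ \sum_{y\to z}e_M(T_z)-e_M(T_y)$.
\end{itemize}
\end{lemma}

\begin{proof}
The exchange triangles are $T_y^\ast\to B\to T_y\to T_y^\ast[1]$ and $T_y\to B'\to T_y^\ast\to T_y[1]$, with $B=\bigoplus_{x\to y}T_x$ and $B'=\bigoplus_{y\to z}T_z$.

(a) The sequence $\sHom(R,T_y^\ast)\to\sHom(R,B)\to\sHom(R,T_y)$ is exact. Since $T_y$ is not a summand of $B$, the image of the second map consists of radical morphisms. These have codimension $m(y)$ in $\sHom(R,T_y)$. By \eqref{hom}, the kernel of the second map has dimension at least $e_M(B)-e_M(T_y)+m(y)$.

(b) Use the exact sequence $\sHom(R,T_y)\to\sHom(R,B')\to\sHom(R,T_y^\ast)$.
\end{proof}

\section{Preprojective algebras of type $A$}\label{typeA}

Throughout this part $\la$ is the preprojective algebra of type $A_n$ with $n\geq 2$, and $h=n+1$. We let $T$ be the standard cluster tilting object in $\mod\la$ for the expression
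\begin{equation}\label{word}
w_0=(s_1s_2\cdots s_n)(s_1s_2\cdots s_{n-1})\cdots(s_1s_2)(s_1).
\end{equation}

\subsection{The stable endomorphism algebra}\label{cartan}
In this section we compute the dimensions of the spaces $\sHom(T_x,T_y)$.

Label the $t$-th occurrence of $s_i$ in \eqref{word} by $(i,t,h-i-t)$. The non-projective summands of $T$ are then indexed by the triangle
\[ \Delta=\{x\in\mathbb Z^3\mid x_1+x_2+x_3=h,\ x_1,x_2,x_3\ge1\}. \]
Adjacent letters alternate in \eqref{word}. So by (K1) the arrows are $x\to x+\varepsilon_i$, whenever both ends are in $\Delta$, where
\[ \varepsilon_1=(-1,1,0),\qquad \varepsilon_2=(0,-1,1),\qquad \varepsilon_3=(1,0,-1). \]
We read the indices $1,2,3$ modulo $3$.

\begin{lemma}\label{box}
For any function $m$ on $\Delta$ and any $y\in\Delta$ we have
\[ \sum_{x\in\Delta}m(x)\dim\sHom(T_x,T_y)=\sum_{p}m(y-p_1\varepsilon_1-p_2\varepsilon_2-p_3\varepsilon_3), \]
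where $p\in\mathbb Z^3$ runs over the box $0\le p_i<y_{i+1}$.
\end{lemma}

\begin{proof}
By (K2) the potential is a signed sum of all the small triangles of the quiver. These can be ordered so that each contains an arrow which lies in no earlier one. Indeed, any non-empty set of small triangles has an arrow on the boundary of its union, and we put the triangle containing this arrow last. After rescaling arrows, we may thus assume that the two orientations of triangles have coefficients $1$ and $-1$.

Consider the infinite quiver with vertices all $x\in\mathbb Z^3$ of sum $h$ and arrows $x\to x+\varepsilon_i$. Let $E$ be its path category modulo the relations saying that steps in different directions commute. The derivative of the potential with respect to an interior arrow is one of these relations. For a boundary arrow it is such a relation with the path through a vertex outside $\Delta$ omitted. Every commutativity relation with both ends in $\Delta$ arises in this way. Hence $\sEnd(T)$ is the quotient of $E$ by the vertices outside $\Delta$.

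The category $E$ has a basis of pairs $(x,p)$ with $p\in\mathbb Z_{\ge0}^3$, given by a path from $x$ with $p_i$ steps in direction $\varepsilon_i$. The ideal we factor out is spanned by those $(x,p)$ for which $x+\sum q_i\varepsilon_i\notin\Delta$ for some $0\le q\le p$. The $i$-th coordinate of this point is $x_i-q_i+q_{i-1}$, and its least value is $x_i-p_i$. So $\sEnd(T)$ has as a basis the pairs $(x,p)$ with $p_i<x_i$ for all $i$.

If $y$ is the end point of $(x,p)$, then $x_i-p_i=y_i-p_{i-1}$. The basis elements ending at $y$ therefore correspond to the points $p$ of the given box.
\end{proof}

\subsection{A common eigenvector}\label{eigen}
In this section we study the two linear operators which occur in Lemma \ref{estimates}(a). For a real function $m$ on $\Delta$ let
\[ (Nm)(y)=\sum_{x\to y}m(x),\qquad (Cm)(y)=\sum_{x\in\Delta}m(x)\dim\sHom(T_x,T_y). \]
Put $\kappa=2-2\cos(2\pi/h)$. For $x\in\mathbb Z^3$ of sum $h$ put
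\[ r(x)=\sum_{i=1}^3\sin\frac{2\pi x_i}{h}=4\prod_{i=1}^3\sin\frac{\pi x_i}{h}. \]
The product formula shows that $r$ is positive on $\Delta$, and zero when a coordinate is zero.

\begin{proposition}\label{pf}
On $\Delta$ we have the following.
\begin{itemize}
\item[(a)] $\sum_{x\to y}r(x)=\sum_{y\to z}r(z)=(3-\kappa)\,r(y)$.
\item[(b)] $Cr=(h/\kappa)\,r$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) A point $y\pm\varepsilon_i$ outside $\Delta$ has a zero coordinate. So the two sums are $\sum_ir(y-\varepsilon_i)$ and $\sum_ir(y+\varepsilon_i)$. In each of them, the $j$-th coordinate takes each of the values $y_j-1$, $y_j$, $y_j+1$ once. Hence both are equal to $(1+2\cos(2\pi/h))\,r(y)$.

(b) Let $\zeta=\exp(2\pi\sqrt{-1}/h)$. The first coordinate of $y-\sum p_i\varepsilon_i$ is $y_1+p_1-p_3$. Summing over the box of Lemma \ref{box}, we get
\begin{align*}
\sum_p\zeta^{\,y_1+p_1-p_3}
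&=y_3\,\zeta^{y_1}\,\frac{1-\zeta^{y_2}}{1-\zeta}\cdot\frac{1-\zeta^{-y_1}}{1-\zeta^{-1}}\\
&=\frac{y_3}{\kappa}\bigl(\zeta^{y_1}+\zeta^{y_2}-\zeta^{-y_3}-1\bigr).
\end{align*}
The imaginary part is $y_3\,r(y)/\kappa$. By cyclic symmetry the other two coordinates contribute $y_1\,r(y)/\kappa$ and $y_2\,r(y)/\kappa$. The claim follows since $y_1+y_2+y_3=h$.
\end{proof}

We define
\[ \rho_n=2-\kappa+\frac{\kappa}{h}. \]
For $n\ge5$ we have $0<\kappa\le1$, so that $1<\rho_n<2$. Moreover $\rho_5=7/6$, and $\rho_n$ tends to $2$.

\begin{corollary}\label{weights}
For any $\rho<\rho_n$ there is a function $m\colon\Delta\to\mathbb Z_{>0}$ such that $f=Cm$ satisfies $Nf-f+m>\rho f$ at every vertex.
\end{corollary}

\begin{proof}
For $m=r$, Proposition \ref{pf} gives $Nf-f+m=\rho_nf$. The required inequalities are strict, and homogeneous in $m$. So we may approximate $r$ by a positive rational function and clear denominators.
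\end{proof}

\subsection{Strict local minima}
We can now prove our first main result.

\begin{theorem}\label{main}
Let $n\ge5$ and $1\le\rho<\rho_n$. There is a reachable rigid $\la$-module $M$ such that
\[ \dim\Ext^1(M,T_y^\ast)>\rho\,\dim\Ext^1(M,T_y)>0 \]
for every non-projective indecomposable summand $T_y$ of $T$. In particular $T$ is a strict local minimum for $M$, and $M\notin\add T$.
\end{theorem}

\begin{proof}
Take $m$ as in Corollary \ref{weights}, and let $M=\bigoplus_x(\Omega^{-1}T_x)^{m(x)}$. This module is rigid, and it is reachable by (K3). By \eqref{hom} we have $e_M(T_y)=f(y)\ge m(y)>0$. Lemma \ref{estimates}(a) gives $e_M(T_y^\ast)\ge(Nf-f+m)(y)>\rho f(y)$.
\end{proof}

\noindent\textbf{Example.}
Let $n=5$. Then $\Delta$ has ten vertices, and $r$ is proportional to the function
\[ m=\quad\begin{matrix}&&&1&&&\\ &&2&&2&&\\ &2&&3&&2&\\ 1&&2&&2&&1\end{matrix} \]
Here $\kappa=1$, so $Nm=2m$ and $Cm=6m$. For the corresponding module $M$ the numbers $e_M(T_y)$ are $6$, $12$ and $18$, and $e_M(T)=108$. An exchange replaces these numbers by at least $7$, $14$ and $21$ respectively. The value of $e_M$ at $\la\oplus\Omega^{-1}T$ is $0$.

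\medskip
Using substructures we can combine several copies of this example.

\begin{corollary}\label{many}
Suppose that a Dynkin graph contains $t\ge1$ disjoint subgraphs of type $A_5$, with no edges between them. Then its preprojective algebra has a reachable rigid module with at least $2^t$ strict local minima in the standard component. In type $A_n$ one can take $t=\lfloor (n+1)/6\rfloor$.
\end{corollary}

\begin{proof}
Let $v$ be the longest element for the union of the subgraphs. Then $\C_v$ is the product of $t$ module categories of type $A_5$, and there are no extensions between different factors. Use the word \eqref{word} in each factor, and continue it to a reduced expression of the longest element. The resulting standard object is $T^{(1)}\oplus\cdots\oplus T^{(t)}\oplus U$. Here $T^{(a)}$ is the part which is non-projective in the $a$-th factor. The module $U$ is the sum of the projective objects of $\C_v$ and the module $A$ of (K4).

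For $S\subseteq\{1,\dots,t\}$ put
\[ T_S=\bigoplus_{a\in S}T^{(a)}\oplus\bigoplus_{a\notin S}\Omega^{-1}T^{(a)}\oplus U, \]
with $\Omega^{-1}$ taken in $\C_v$. By (K3) and (K4), these are $2^t$ cluster tilting objects in the standard component. Let $M^{(a)}$ be the module of the example in the $a$-th factor, and let $M=\bigoplus_aM^{(a)}\oplus U$. Then $\add M=\add T_\emptyset$.

Consider an exchange of a summand $X$ of $T_S$. If $X$ is a summand of $T^{(a)}$ with $a\in S$, then the exchange takes place in the $a$-th factor by (K4), and $e_M(X^\ast)>e_M(X)$ by the example. Otherwise $X\in\add M$. Then $e_M(X)=0$, while $e_M(X^\ast)\ge\dim\Ext^1(X,X^\ast)>0$.
\end{proof}

\section{Indecomposable modules for non-Dynkin graphs}\label{nondynkin}

The modules above are decomposable, which leaves open the possibility of a descent towards one indecomposable module at a time. In this part we rule that out as well. The idea is to add a source to the quiver, from which there are $m(x)$ paths entering $\Delta$ at $x$.

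\subsection{A reduced expression}
In this section we realize such a quiver by a reduced word.

Fix $n\ge5$ and a function $m\colon\Delta\to\mathbb Z_{>0}$. Choose a set $J$ with a map $j\mapsto x(j)$ to $\Delta$ whose fiber over $x$ has $m(x)$ elements. Let $\Gamma$ be the graph with vertices $\{1,\dots,n\}\sqcup J\sqcup\{0\}$ and the following simple edges:
\begin{itemize}
\item[-] the edges of $A_n$;
\item[-] an edge between $j$ and the first coordinate of $x(j)$, for each $j\in J$;
\item[-] an edge between $j$ and $0$, for each $j\in J$.
\end{itemize}
Let $u$ be the word obtained from \eqref{word} by inserting, directly after each position $x\in\Delta$, the letters $s_j$ with $x(j)=x$. Put
\[ w=s_0\Bigl(\prod_{j\in J}s_j\Bigr)s_0\,u. \]

\begin{lemma}\label{reduced}
\begin{itemize}
\item[(a)] This expression of $w$ is reduced.
\item[(b)] The quiver of the associated standard object $\widetilde T$ in $\ul{\C}_w$ is obtained from the quiver on $\Delta$ by adding vertices $0$ and $j\in J$, and arrows $0\to j\to x(j)$.
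\end{itemize}
\end{lemma}

\begin{proof}
(a) A word $s_{i_1}\cdots s_{i_l}$ is reduced if and only if all the roots $s_{i_1}\cdots s_{i_{p-1}}(\alpha_{i_p})$ are positive.

We first show that a reduced word $ab$ remains reduced when a letter $s_j$ which does not occur in it is inserted between $a$ and $b$. The root $a(\alpha_j)$ has $\alpha_j$-coefficient $1$, so it is positive. The later roots are $as_j(\beta)$, where $\beta$ is one of the roots of the word $b$. Since $\beta$ is positive and does not involve $\alpha_j$, we have $s_j(\beta)=\beta+c\alpha_j$ with $c\ge0$. If $c>0$, then $as_j(\beta)$ has a positive $\alpha_j$-coefficient. If $c=0$, then $as_j(\beta)=a(\beta)$, which is positive because $ab$ is reduced. By induction $u$ is reduced.

Now read the word for $w$ backwards. After the roots of $u^{-1}$ come the images under $u^{-1}$ of
\[ \alpha_0,\qquad \alpha_0+\alpha_j\ \ (j\in J),\qquad (|J|-1)\alpha_0+\sum_{j\in J}\alpha_j. \]
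All of these have a positive $\alpha_0$-coefficient, and $u^{-1}$ does not change this coefficient.

(b) We apply (K1). Each of the letters $0$ and $j\in J$ occurs twice, and we name the first occurrence by the letter itself. The arrows within $\Delta$ are unchanged. The subword for the edge $0-j$ is $0\,j\,0\,j$. Its only arrow avoiding last occurrences is $0\to j$. Let $x(j)=(i,t,h-i-t)$. The subword for the edge $j-i$ consists of $j$, the first $t$ occurrences of $i$, the second $j$, and the remaining occurrences of $i$. Its only arrow avoiding last occurrences is $j\to x(j)$.
\end{proof}

\subsection{The local minimum}
We now get our second main result.

\begin{theorem}\label{indec}
Let $1\le\rho<2$. There are a graph with simple edges, an element $w$ of its Coxeter group, a standard cluster tilting object $\widetilde T$ in $\C_w$ and an indecomposable reachable rigid module $M$ in $\C_w$ such that
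\[ \dim\Ext^1(M,\widetilde T_y^\ast)>\rho\,\dim\Ext^1(M,\widetilde T_y)>0 \]
for every non-projective indecomposable summand $\widetilde T_y$ of $\widetilde T$. Moreover $\sEnd(M)$ is one-dimensional.
\end{theorem}

\begin{proof}
Choose $n\ge5$ with $\rho<\rho_n$, and take $m$ and $f=Cm$ as in Corollary \ref{weights}. After multiplying by $3$ we may assume that $m\ge3$, and hence $f\ge3$. Let $w$ and $\widetilde T$ be as in Lemma \ref{reduced}. Let $M=\Omega^{-1}\widetilde T_0$, taken without projective summands. It is indecomposable and rigid, and it is reachable by (K3).

The added arrows lie on no cycle. By (K2), the potential for $\widetilde T$ is thus a signed sum of the small triangles of $\Delta$, and no relation involves an added arrow. A path from $0$ to $y\in\Delta$ consists of $0\to j\to x(j)$ for a unique $j$, followed by a path within $\Delta$. Using \eqref{hom}, we get
\[ e_M(\widetilde T_0)=1,\qquad e_M(\widetilde T_j)=1,\qquad
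e_M(\widetilde T_y)=\sum_{j\in J}\dim\sHom(T_{x(j)},T_y)=f(y). \]
The first equality also shows that $\sEnd(M)\simeq\sEnd(\widetilde T_0)$ is one-dimensional.

There are three kinds of vertices to consider. A vertex $y\in\Delta$ receives $m(y)$ arrows from $J$. So Lemma \ref{estimates}(a), applied with $R=\widetilde T_0$, gives
\[ e_M(\widetilde T_y^\ast)\ge(Nf)(y)+m(y)-f(y)>\rho f(y). \]
For $j\in J$, Lemma \ref{estimates}(b) gives $e_M(\widetilde T_j^\ast)\ge f(x(j))-1\ge2>\rho$. For the vertex $0$ it gives $e_M(\widetilde T_0^\ast)\ge|J|-1\ge2>\rho$.
\end{proof}

\section{Consequences for cluster algebras}\label{cluster}

In this part the ground field is $\mathbb C$.

\subsection{Degrees of $F$-polynomials}
Let $T$ lie in the standard component of $\C_w$, and let $M$ be reachable and rigid. With respect to the seed of $T$, the $F$-polynomial of the cluster monomial of $M$ is the generating function of the Euler characteristics of the quiver Grassmannians of $\Ext^1(T,M)$ (see \cite{fk,gls3}). Its total degree is therefore $\dim\Ext^1(T,M)=e_M(T)$. Theorems \ref{main} and \ref{indec} now take the following form.

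\begin{corollary}
\begin{itemize}
\item[(a)] For $n\ge5$, the coordinate ring of the maximal unipotent subgroup of $\operatorname{SL}_{n+1}(\mathbb C)$ has a seed and a cluster monomial with non-constant $F$-polynomial, such that every mutation of the seed strictly increases the total degree of the $F$-polynomial.
\item[(b)] For suitable unipotent cells of symmetric Kac-Moody groups, the same holds with a cluster variable in place of a cluster monomial.
\end{itemize}
\end{corollary}

\subsection{Gradings}
A positive element of a root lattice whose height is not lowered by any simple reflection stays positive under the whole Weyl group \cite{k}. The corresponding statement for gradings of cluster algebras is false.

\begin{proposition}
Let $n\ge6$. The cluster algebra without coefficients of the quiver on $\Delta$ has a $\mathbb Z$-grading with the following properties.
\begin{itemize}
\item[(a)] All cluster variables are homogeneous, and the initial ones have positive degree.
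\item[(b)] Every mutation of the initial seed strictly increases the degree of the exchanged variable.
\item[(c)] There is a cluster all of whose variables have negative degree.
\end{itemize}
\end{proposition}

\begin{proof}
The equations $\sum_{x\to y}d(x)=\sum_{y\to z}d(z)$ define a rational space of functions on $\Delta$. It contains $r$ by Proposition \ref{pf}(a). Since $n\ge6$ we have $\kappa<1$, so $Nr>2r$. Hence the space contains a positive integral function $d$ with $Nd>2d$.

Give the initial variable $u_y$ degree $d(y)$. The equations say that the monomials $\prod_{x\to y}u_x\prod_{y\to z}u_z^{-1}$ have degree zero. Each cluster variable is a Laurent monomial times a Laurent polynomial in these monomials \cite{fz}, which gives (a). The exchange partner of $u_y$ has degree $(Nd)(y)-d(y)>d(y)$, which gives (b). By (K3), the object $T[1]$ defines a cluster. The summand $T_y[1]$ has index $-[T_y]$, so its cluster variable contains the monomial $u_y^{-1}$ \cite{fk}. Its degree is thus $-d(y)$, which gives (c).
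\end{proof}

Our theorems concern single exchanges, and say nothing about descents which may first go up for a bounded number of steps. This leaves the following problem.

\begin{question}
Is there a constant $b$ such that, for all $w$, all rigid $M$ in $\C_w$ and all cluster tilting objects $T$ with $e_M(T)>0$, some sequence of at most $b$ exchanges lowers $e_M$?
\end{question}

A positive answer would imply the connectedness conjecture.

\begin{thebibliography}{BMRRT}

\bibitem[BIRS]{birs} A. B. Buan, O. Iyama, I. Reiten, J. Scott, \emph{Cluster structures for 2-Calabi-Yau categories and unipotent groups}, Compos. Math. 145 (2009), 1035--1079.

\bibitem[BIRSm]{birsm} A. B. Buan, O. Iyama, I. Reiten, D. Smith, \emph{Mutation of cluster-tilting objects and potentials}, Amer. J. Math. 133 (2011), 835--887.

\bibitem[BMRRT]{bmrrt} A. B. Buan, R. Marsh, M. Reineke, I. Reiten, G. Todorov, \emph{Tilting theory and cluster combinatorics}, Adv. Math. 204 (2006), 572--618.

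\bibitem[EP]{ep} D. E. Evans, M. Pugh, \emph{The Nakayama automorphism of the almost Calabi-Yau algebras associated to $SU(3)$ modular invariants}, arXiv:1008.1003.

\bibitem[FZ]{fz} S. Fomin, A. Zelevinsky, \emph{Cluster algebras IV: Coefficients}, Compos. Math. 143 (2007), 112--164.

\bibitem[FG]{fg} C. Fu, S. Geng, \emph{On cluster-tilting graphs for hereditary categories}, arXiv:1811.04735.

\bibitem[FK]{fk} C. Fu, B. Keller, \emph{On cluster algebras with coefficients and 2-Calabi-Yau categories}, Trans. Amer. Math. Soc. 362 (2010), 859--895.

\bibitem[GLS1]{gls2} C. Geiss, B. Leclerc, J. Schr\"oer, \emph{Kac-Moody groups and cluster algebras}, Adv. Math. 228 (2011), 329--433.

\bibitem[GLS2]{gls3} C. Geiss, B. Leclerc, J. Schr\"oer, \emph{Generic bases for cluster algebras and the Chamber Ansatz}, J. Amer. Math. Soc. 25 (2012), 21--76.

\bibitem[H]{h} A. Hatcher, \emph{On triangulations of surfaces}, Topology Appl. 40 (1991), 189--194.

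\bibitem[IO]{io} O. Iyama, S. Oppermann, \emph{$n$-representation-finite algebras and $n$-APR tilting}, Trans. Amer. Math. Soc. 363 (2011), 6575--6614.

\bibitem[K]{k} V. G. Kac, \emph{Infinite root systems, representations of graphs and invariant theory}, Invent. Math. 56 (1980), 57--92.

\bibitem[S]{s} H. Sakamoto, \emph{Monoidal analog of cluster-tilting theory and monoidal reachability of acyclic cluster algebras}, arXiv:2611.34918.

\bibitem[YZ]{yz} H. Yin, S. Zhang, \emph{Mutation graphs of maximal rigid modules over finite dimensional preprojective algebras}, arXiv:1301.3983.

\end{thebibliography}
\end{document}
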